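\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Os}{{\mathcal O}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\NB}{{\mathcal N}_B(p,q)}
\newcommand{\Mpq}{{\mathcal M}_{(d_P,d_Q)}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Upq}{\operatorname{U}(p,q)}
\newcommand{\Upp}{\operatorname{U}(p,p)}
\newcommand{\PUpq}{\operatorname{PU}(p,q)}

\begin{document}

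\title[A Dimension Count for Flat PU($p,p$)-Structures]
{A Dimension Count for Flat PU($p,p$)-Structures with Large Toledo Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact Riemann surface of genus $g>1$ and let $p\ge q>0$.
Markman and Xia proved that the semi-simple flat $\PUpq$-connections on $X$
with given Chern class and given Toledo invariant $\tau$ have a connected
moduli space when $|\tau|>2(p-1)(g-1)$.  This paper gives a short proof by
counting dimensions.  It shows directly that the corresponding moduli space of
Higgs bundles is irreducible, without the $\C^*$-action, Morse theory or
wall-crossing.
\end{abstract}
\maketitle

\section{Introduction and Results}

Fix a smooth complex projective curve $X$ of genus $g>1$, with canonical
bundle $\Omega$, and integers $p\ge q>0$.  The conjugacy classes of semi-simple
representations of $\pi_1(X)$ in $\PUpq$ form the Betti moduli space
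$$
\NB=\Hom^+(\pi_1(X),\PUpq)/\PUpq .
$$
It carries two locally constant functions, the Chern class $c$ and the Toledo
invariant $\tau$.

The components of this space were counted by Goldman \cite{Gol} for
$(p,q)=(1,1)$ and by Xia \cite{Xi} for $(p,q)=(2,1)$.  The approach through
Higgs bundles originates with Hitchin \cite{Hi}.  We give a new proof of the
following theorem.

\begin{thm}[Markman--Xia \cite{MX}] \label{thm:main}
Fix $c$ and $\tau$ with $|\tau|>2(p-1)(g-1)$.  Then the subspace of $\NB$ with
Chern class $c$ and Toledo invariant $\tau$ is connected.
\end{thm}

\begin{rem}
This subspace is empty unless $p=q$; see Section~\ref{sec:large}.
\end{rem}

The proof in \cite{MX} adapts Simpson's method \cite{Si2} of flowing down along
the $\C^*$-action on the moduli of Higgs bundles.  It requires the existence of
limits, the description of the fixed points, an analysis of the weights of the
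deformation complex at the stable ones, a reduction from poly-stable to stable
points, and the irreducibility of a punctual Quot scheme.  Bradlow,
Garc\'{\i}a-Prada and Gothen \cite{BGG} recovered the theorem from Morse theory
and wall-crossing for holomorphic triples.  With Heinloth \cite{BGGH}, they
later removed the restriction on $\tau$.

Our proof is specific to the range of Theorem~\ref{thm:main}, and it needs none
of these steps.  In that range, with $\tau>0$, a semi-stable Higgs bundle
consists of an inclusion $V_P\subset V_Q\otimes\Omega$ of bundles of equal rank
and a map $\Phi_2:V_Q\to V_P\otimes\Omega$.  The inclusions vary in an
irreducible family.  The maps $\Phi_2$ form a vector space, whose dimension
exceeds the expected one by $k=\dim\Hom(V_P,V_Q)$.  We show that an excess
$k>0$ occurs only in codimension greater than $k$.  It follows that the whole
family of Higgs bundles, unstable members included, is irreducible, and so is
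its open subset of semi-stable members.

The new step is the bound on $k$ in Lemma~\ref{lem:key}.  The other ideas have
earlier sources.  Parameterizing the inclusions over a Quot scheme comes from
\cite{MX}, where it serves for the locus $\Phi_2=0$.  The criterion
``codimension greater than $k$'', and its verification by means of nilpotent
Higgs fields, are modeled on the very good stacks of Beilinson and Drinfeld
\cite{BD}.  Biswas, Gothen and Logares \cite{BGL} also derive irreducibility,
for Hitchin pairs, from a codimension bound, which they obtain by Morse theory.
Lemmas~\ref{lem:rank} and \ref{lem:HN} are known, and we include their short
proofs.

Section~\ref{sec:higgs} states the foundational results on Higgs bundles that
we use.  Section~\ref{sec:large} constructs the family of inclusions, and
Section~\ref{sec:jump} proves the codimension bound
(Proposition~\ref{prop:jump}).  In Section~\ref{sec:irreducible} we deduce
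irreducibility (Proposition~\ref{prop:irreducible}) and
Theorem~\ref{thm:main}.

\section{The $\Upq$-Higgs Bundles}
\label{sec:higgs}

A flat $\PUpq$-bundle on $X$ lifts topologically to a $\Upq$-bundle, and hence
gives two vector bundles of ranks $p$ and $q$.  Their degrees $(d_P,d_Q)$ are
well defined up to adding a multiple of $(p,q)$, and we normalize them by
$0\le d_P+d_Q<p+q$.  The two invariants are
\begin{equation} \label{eq:invariants}
c=d_P+d_Q, \qquad \tau=2\,\frac{qd_P-pd_Q}{p+q}.
\end{equation}
Thus fixing $(c,\tau)$ amounts to fixing $(d_P,d_Q)$.  We write
$s(V)=\deg(V)/\rk(V)$ for the slope of a bundle $V$.

\begin{defin}
A $\Upq$-Higgs bundle of degrees $(d_P,d_Q)$ consists of vector bundles $V_P$
and $V_Q$ on $X$, of ranks $p,q$ and degrees $d_P,d_Q$, and of homomorphisms
$$
\Phi_1:V_P\longrightarrow V_Q\otimes\Omega, \qquad
\Phi_2:V_Q\longrightarrow V_P\otimes\Omega .
$$
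Put $V=V_P\oplus V_Q$ and $\Phi=\Phi_1+\Phi_2$.  The Higgs bundle is
semi-stable if $\deg(W)\le\rk(W)\,s(V)$ for every subsheaf $W\subset V$ with
$\Phi(W)\subset W\otimes\Omega$.
\end{defin}

\begin{thm} \label{thm:summary}
Fix $p,q,d_P,d_Q$.
\begin{enumerate}
\item Semi-stability is a Zariski open condition in algebraic families.  The
bundles $V$ underlying semi-stable Higgs bundles form a bounded family.
\item The $S$-equivalence classes of semi-stable $\Upq$-Higgs bundles are the
points of a quasi-projective coarse moduli space $\Mpq$.  An algebraic family
of such Higgs bundles induces a morphism from its base to $\Mpq$.
\item In the classical topology, $\Mpq$ maps continuously onto the subspace of
$\NB$ with invariants (\ref{eq:invariants}).
\end{enumerate}
\end{thm}

Part (1) is in \cite{Ni} and part (2) in \cite[Theorem 2.8.1.2]{Sc}.  The map
in (3) is the non-abelian Hodge correspondence \cite{Co,Do,Hi,Si1} followed by
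projectivization; see \cite[Sections 2 and 3]{BGG}.

\section{The $\Upp$-Higgs Bundles and Hecke Modifications}
\label{sec:large}

\begin{lemma}[See \cite{Got,MX} and {\cite[Lemma 3.24]{BGG}}] \label{lem:rank}
A semi-stable $\Upq$-Higgs bundle satisfies
$$
-2(g-1)\rk(\Phi_2)\ \le\ \tau\ \le\ 2(g-1)\rk(\Phi_1).
$$
\end{lemma}

\begin{proof}
Write the image of $\Phi_1$ as $I\otimes\Omega$, where $I\subset V_Q$ has rank
$r$.  The subsheaves $\ker(\Phi_1)$ and $V_P\oplus I$ are $\Phi$-invariant.
Their ranks add up to $2p$ and their degrees to $2d_P-2r(g-1)$.  Adding the two
semi-stability inequalities gives
$$
2r(g-1)\ \ge\ 2d_P-2p\,s(V)\ =\ \tau .
$$
For the other inequality, exchange the roles of $V_P$ and $V_Q$.
\end{proof}

Suppose that $|\tau|>2(p-1)(g-1)$ and that $\Mpq$ is not empty.  By the lemma,
$\Phi_1$ or $\Phi_2$ has rank $p$, so $q=p$.  Exchanging $V_P$ and $V_Q$ now
identifies $\Mpq$ with ${\mathcal M}_{(d_Q,d_P)}$, and we may take $\tau>0$.
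These assumptions stay in force from here on.

For every semi-stable Higgs bundle, $\Phi_1$ is then an injective map of
sheaves.  Its cokernel has length $\ell=2p(g-1)-\tau$, and the hypothesis on
$\tau$ reads
\begin{equation} \label{eq:small}
0\le\ell<2g-2 .
\end{equation}

\begin{defin}
A Hecke modification is a vector bundle $V_Q$ of rank $p$ and degree $d_Q$
together with a subsheaf $V_P\subset V_Q\otimes\Omega$ of colength $\ell$.
\end{defin}

\begin{lemma} \label{lem:family}
There is a family $\cP\to\cQ\otimes\Omega$ of Hecke modifications,
parameterized by a smooth irreducible variety $Y$, such that
\begin{enumerate}
\item the triple $(V_P,V_Q,\Phi_1)$ of each semi-stable Higgs bundle of degrees
$(d_P,d_Q)$ occurs in the family;
\item the Kodaira--Spencer map $T_yY\to\HH^1(\End(\cQ_y))$ is surjective for
all $y\in Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an ample line bundle $\Os(1)$.  By boundedness, we can choose $m$ so large
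that $V_Q(m)$ is globally generated and $\HH^1(V_Q(m))=0$ for all the Higgs
bundles in (1).  Put $a=\chi(V_Q(m))$.  Let $R$ be the open subset of the Quot
scheme consisting of the locally free quotients $f:\Os(-m)^a\to W$, of rank $p$
and degree $d_Q$, for which $\C^a\to\HH^0(W(m))$ is bijective.  This is the
usual parameter space for vector bundles, and it is smooth and irreducible
(\cite[Remark 5.5]{Ne}, \cite[III, Proposition 23]{Se}).  Every $V_Q$ as above
occurs in its universal quotient $\cQ$.  The Kodaira--Spencer map is the
connecting homomorphism $\Hom(\ker f,W)\to\Ext^1(W,W)$, which is onto because
$\HH^1(W(m))=0$.

We now modify one point at a time, starting from $R_0=R$ and
$\cP_0=\cQ\otimes\Omega$.  Given a vector bundle $\cP_j$ on $X\times R_j$, let
$R_{j+1}\to X\times R_j$ be the projective bundle of one-dimensional quotients
of its fibers.  On $X\times R_{j+1}$, the pull-back of $\cP_j$ maps onto the
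tautological line bundle placed on the graph of $R_{j+1}\to X$.  Let
$\cP_{j+1}$ be the kernel.  It is a family of vector bundles, whose members are
all the subsheaves of colength one in the members of $\cP_j$.

Take $Y=R_\ell$ and $\cP=\cP_\ell$, and pull $\cQ$ back to $X\times Y$.  Each
$R_j$ is smooth and irreducible.  Property (1) holds because the cokernel of
$\Phi_1$ has a composition series, and (2) holds because $Y\to R$ is a smooth
morphism.
\end{proof}

\section{The Jumping Loci}
\label{sec:jump}

By semi-continuity, $Y$ is a finite union of the locally closed subsets
$$
Y_k=\{y\in Y:\dim\Hom(\cP_y,\cQ_y)=k\}.
$$

\begin{prop} \label{prop:jump}
For $k>0$, every component of $Y_k$ has codimension greater than $k$ in $Y$.
\end{prop}

We compare both $k$ and the codimension with a third number.  Let
$$
0=W_0\subset W_1\subset\dots\subset W_n=W
$$
be the Harder--Narasimhan filtration of a vector bundle $W$.  Thus the
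quotients $W_i/W_{i-1}$ are semi-stable, with slopes $s_1>\dots>s_n$.  Denote
by $\fn(W)\subset\End(W)$ the sub-bundle of endomorphisms that send each $W_i$
into $W_{i-1}$.  The proposition is immediate from the next two lemmas, which
give
$$
k\ <\ h^0(\fn(\cQ_y)\otimes\Omega)\ \le\ \codim(S)
$$
at a general point $y$ of any component $S$ of $Y_k$.

\begin{lemma} \label{lem:key}
Let $V_P\subset V_Q\otimes\Omega$ be a Hecke modification with
$\Hom(V_P,V_Q)\ne0$.  Then
$$
\dim\Hom(V_P,V_Q)\ <\ h^0(\fn(V_Q)\otimes\Omega).
$$
\end{lemma}

\begin{proof}
Write $W=V_Q$ and $\fn=\fn(W)$.  The quotient $(W\otimes\Omega)/V_P$ has length
$\ell$, so it is annihilated by the ideal of an effective divisor $D$ of degree
$\ell$.  Hence $W\otimes L\subset V_P$, where $L=\Omega(-D)$.  By
(\ref{eq:small}),
$$
\deg(L)>0 .
$$

The Harder--Narasimhan slopes of $W_i\otimes L$ are therefore greater than
$s_i$, while those of $W/W_{i-1}$ are at most $s_i$.  So every homomorphism
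$W\otimes L\to W$ sends $W_i\otimes L$ into $W_{i-1}$.  Since $W\otimes L$ has
full rank in $V_P$, restriction gives an injection
$$
\Hom(V_P,V_Q)\ \hookrightarrow\ \Hom(W\otimes L,W)\ =\
\HH^0(\fn\otimes L^{-1}).
$$

By Riemann--Roch, $h^0(L\otimes\Omega)=\deg(L)+g-1\ge2$.  Multiplication by any
non-zero $\sigma\in\HH^0(L\otimes\Omega)$ is an injection
\begin{equation} \label{eq:sigma}
\HH^0(\fn\otimes L^{-1})\ \hookrightarrow\ \HH^0(\fn\otimes\Omega).
\end{equation}
In particular, $\fn\otimes\Omega$ has a section $\psi$ that is non-zero at some
point $x$.  As $h^0(L\otimes\Omega)\ge2$, we may choose $\sigma\ne0$ vanishing
at $x$.  Then $\psi$ is not in the image of (\ref{eq:sigma}), which proves the
strict inequality.
\end{proof}

The second lemma is the classical bound for the codimension of a
Harder--Narasimhan stratum \cite{AB}.

\begin{lemma} \label{lem:HN}
Let $S\subset Y$ be irreducible and locally closed, and let $y$ be a general
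point of $S$.  Then $\codim(S)\ge h^0(\fn(\cQ_y)\otimes\Omega)$.
\end{lemma}

\begin{proof}
Replacing $S$ by a dense open subset, we may assume that it is smooth and that
the Harder--Narasimhan filtrations of the bundles $\cQ_y$, $y\in S$, come from
one filtration of $\cQ|_{X\times S}$ by sub-bundles \cite[Theorem 2.3.2]{HL}.
Fix $y\in S$ and put $W=\cQ_y$.  Let $\fp\subset\End(W)$ be the sub-bundle of
endomorphisms preserving the filtration.  The composition
$$
T_yY\longrightarrow\HH^1(\End(W))\longrightarrow\HH^1(\End(W)/\fp)
$$
is surjective, by Lemma~\ref{lem:family}(2) and because $X$ is a curve.  It
vanishes on $T_yS$, since $\cQ|_{X\times S}$ has block triangular transition
matrices.  Thus $\codim(S)\ge h^1(\End(W)/\fp)$.  The trace form identifies
$\End(W)/\fp$ with $\fn(W)^*$, and Serre duality gives
$h^1(\fn(W)^*)=h^0(\fn(W)\otimes\Omega)$.
\end{proof}

\section{Irreducibility of the Moduli of $\Upp$-Higgs Bundles}
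\label{sec:irreducible}

An irreducible complex variety is connected in the classical topology.  In view
of Theorem~\ref{thm:summary}(3), the next proposition therefore implies
Theorem~\ref{thm:main}.

\begin{prop} \label{prop:irreducible}
If $|\tau|>2(p-1)(g-1)$ and $\Mpq$ is not empty, then $\Mpq$ is irreducible.
\end{prop}

\begin{proof}
As in Section~\ref{sec:large}, we may assume $p=q$ and $\tau>0$.  Let
$\F=\cQ^*\otimes\cP\otimes\Omega$ and
$$
Z=\{(y,\Phi_2): y\in Y,\ \Phi_2\in\HH^0(\F_y)\}.
$$
The Euler characteristic $\chi=\chi(\F_y)$ does not depend on $y$.  By Serre
duality, $\HH^1(\F_y)$ is dual to $\Hom(\cP_y,\cQ_y)$.  Hence
$h^0(\F_y)=\chi+k$ for $y\in Y_k$.

Choose an effective divisor $E$ on $X$ with $\HH^1(\F_y(E))=0$ for all $y$.
The spaces $A_y=\HH^0(\F_y(E))$ and $B_y=\HH^0(\F_y(E)|_E)$ are the fibers of
vector bundles $A$ and $B$ on $Y$.  Restriction to $E$ is a homomorphism
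$A\to B$, and it fits into exact sequences
$$
0\longrightarrow\HH^0(\F_y)\longrightarrow A_y\longrightarrow B_y
\longrightarrow\HH^1(\F_y)\longrightarrow0 .
$$
So $Z$ is a closed subset of the total space of $A$, defined locally by
$\rk(B)$ equations.  Every irreducible component of $Z$ thus has dimension at
least
$$
\dim(Y)+\rk(A)-\rk(B)=\dim(Y)+\chi .
$$
For $k>0$, Proposition~\ref{prop:jump} shows that the part of $Z$ over $Y_k$,
if not empty, has dimension
$$
\dim(Y_k)+\chi+k<\dim(Y)+\chi .
$$
Consequently every component of $Z$ meets the part $Z_0$ lying over the open
subset $Y_0\subset Y$.  There $A\to B$ is surjective, so $Z_0$ is a vector
bundle over $Y_0$ and is irreducible.  Since $Z_0$ is open and meets every
component, $Z$ is irreducible.

The variety $Z$ carries a tautological family of $\Upp$-Higgs bundles.  By
Lemma~\ref{lem:family}(1), this family contains every semi-stable one of
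degrees $(d_P,d_Q)$.  The semi-stable members form a non-empty Zariski open
subset of $Z$.  This subset is irreducible, and its classifying morphism to
$\Mpq$ is surjective.
\end{proof}

\end{document}
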